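\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oK}{\overline{K}}
\newcommand{\bt}{\mathbf{t}}

\title{Hilbert properties under base change in arbitrary field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the field extensions in characteristic zero, algebraic or not, that preserve the Hilbert property of varieties after every regular extension of the base field, and we do the same for the weak Hilbert property. Over a Hilbertian field these are exactly the extensions along which thin, respectively strongly thin, sets descend. Over number fields both properties are also preserved in every algebraic extension that is unramified at a suitable set of primes of density zero.
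\end{abstract}

\maketitle

\section{Introduction}

\noindent
A variety has the Hilbert property HP \cite{CTS,Serre} if its rational points cannot be accounted for by a proper closed subset and finitely many nontrivial covers. The weak Hilbert property WHP \cite{CZ} asks this only for ramified covers. We refer to \cite{FeJa} for a survey. All fields in this paper have characteristic zero.

Say that a field extension $L/K$ {\em preserves} HP if $X_L$ has HP for every normal $K$-variety $X$ with HP, and likewise for WHP. Finite extensions preserve HP \cite[Prop.~3.2.1]{Serre}, and also the WHP of smooth proper varieties \cite[Prop.~3.15]{CDJLZ}. Bary-Soroker, Fehm and Petersen \cite{BFP} proved that both properties are preserved if $L/K$ is finitely generated, or if it is {\em small}, that is, algebraic with finitely many subextensions of each finite degree. They showed more precisely that thin and strongly thin sets {\em descend} along these extensions: a (strongly) thin subset of $X(L)$ meets $X(K)$ in a (strongly) thin set. Other extensions have been treated for particular varieties, notably for $\Pp^1$ by Kuyk, Weissauer and Haran (see \cite{FJ}) and for abelian varieties in \cite{BFPtors}. For arbitrary varieties we know of no results beyond those of \cite{BFP}.

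We replace the two sufficient conditions of \cite{BFP} by a necessary and sufficient one. Call $A\subseteq\Pp^m(K)$ {\em hereditarily thin} (resp.\ {\em hereditarily strongly thin}) if $\{x\in X(K):\phi(x)\in A\}$ is thin (resp.\ strongly thin) in $X$ for every normal $K$-variety $X$ of positive dimension and every quasi-finite morphism $\phi\colon X\to\Pp^m_K$. Finite sets are the simplest examples.

Let $\bt=(t_1,\dots,t_r)$, $r\ge0$, be elements of $L$ that are algebraically independent over $K$. The {\em branch polynomial} $\delta(E)\in K[\bt]$ of a finite extension $E/K(\bt)$ is the product of the primes of $K[\bt]$ that ramify in $E$. It is defined up to a constant factor. If $\Pp_n$ denotes the projective space of polynomials in $\bt$ of degree at most $n$, we thus obtain a set
$$
 B_n(\bt)=\{\delta(E) : K(\bt)\subseteq E\subseteq L,\ [E:K(\bt)]\le n,\ \deg\delta(E)\le n\}\subseteq\Pp_n(K).
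$$
We call $L/K$ {\em slender} (resp.\ {\em strongly slender}) if
\begin{enumerate}[(S1)]
\item $L\cap\oK$ is a small extension of $K$, and
\item $L/K$ has a transcendence basis such that $B_n(\bt)$ is hereditarily thin (resp.\ hereditarily strongly thin) for every finite part $\bt$ of this basis and every $n$.
\end{enumerate}
Finitely generated extensions and small extensions are strongly slender, as their sets $B_n(\bt)$ are finite. For a regular extension $K'/K$ we write $LK'$ for the fraction field of $L\otimes_KK'$.

\begin{theorem}[cf.\ Cor.~\ref{cor:suff}, Prop.~\ref{prop:nec}, Cor.~\ref{cor:nec}]\label{thm:main}
For an arbitrary extension $L/K$ of fields of characteristic zero, the following are equivalent.
\begin{enumerate}[(a)]
\item $L/K$ is slender (resp.\ strongly slender).
\item $LK'/K'$ preserves HP (resp.\ WHP) for every regular extension $K'/K$.
\item Thin (resp.\ strongly thin) sets descend along $LK'/K'$ for every regular extension $K'/K$.
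\end{enumerate}
If $K$ is Hilbertian, these are also equivalent to:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item Thin (resp.\ strongly thin) sets descend along $L/K$.
\end{enumerate}
\end{theorem}

For algebraic extensions the theorem says that smallness is the optimal hypothesis. Among transcendental extensions it gives many new cases. For instance, HP and WHP go up from $\Qq$ to the field of all algebraic Laurent series in $\Qq((t))$ with branch points of bounded height. They also go up from $k(t)$ to $\ell(t)$ for every regular extension $\ell$ of a non-Hilbertian field $k$ (Examples \ref{ex:height} and \ref{ex:const}).

Over number fields we can moreover go well beyond small algebraic extensions. In particular, the fields $K'$ cannot be omitted from (b).

\begin{theorem}[cf.\ Prop.~\ref{prop:nf}]\label{thm:nf}
There is a set $\mathcal P$ of prime numbers of density zero with the following property. If $K$ is a number field and $L/K$ is an algebraic extension such that only finitely many $p\in\mathcal P$ ramify in $L$, then $L/K$ preserves HP and WHP.
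\end{theorem}

The set $\mathcal P$ can be taken arbitrarily sparse, and a random set of primes almost surely has the stated property. In the last section we exhibit an extension of $\Qq$ that preserves HP but not WHP (Proposition \ref{prop:counter}), so the two versions of Theorem \ref{thm:main} describe different classes. We do not determine all extensions of a fixed number field that preserve HP; see Question \ref{q}.

\section{Hereditarily thin sets}

\noindent
Our conventions are those of \cite{BFP}. Varieties are integral, separated and of finite type. A {\em cover} is a finite surjective morphism between normal varieties, and it is {\em ramified} if it is not \'etale. A set of $K$-points of a normal $K$-variety $X$ is {\em thin} (resp.\ {\em strongly thin}) if, outside a proper closed subset of $X$, it is contained in finitely many sets $f(Z(K))$ with $f\colon Z\to X$ a cover of degree $>1$ (resp.\ a ramified cover). The variety $X$ has HP (resp.\ WHP) if $X(K)$ is not thin (resp.\ not strongly thin). A normal variety with a rational point is geometrically integral, so only such $X$ and $Z$ matter.

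We use three elementary observations without further comment. First, a subset of $X(K)$ is (strongly) thin in $X$ if its part in some dense open $U$ is (strongly) thin in $U$, because covers of $U$ extend to $X$ by normalization. Second, a cover maps (strongly) thin sets to (strongly) thin sets. Third, if $Z\to X$ is a quasi-finite morphism of schemes without a rational section, then the image of $Z(K)$ is thin. We also need the following results.

\begin{fact}\label{fact}
\begin{enumerate}[(a)]
\item Thin and strongly thin sets descend along finitely generated extensions and along small extensions \cite[Prop.~3.2, Prop.~4.2]{BFP}.
\item Let $g$ be a smooth surjective morphism of normal $K$-varieties which is proper or has geometrically irreducible generic fiber. Then the set of $K$-points that $g$ maps into a given strongly thin set is strongly thin \cite[Lemma 5.3]{BFP}.
\item If $K$ is not Hilbertian, no normal $K$-variety of positive dimension has WHP \cite[Prop.~5.5]{BFP}.
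\item Let $X\to Y$ be a smooth surjective morphism of smooth $K$-varieties. If the set of $y\in Y(K)$ whose fiber is a variety with HP is not thin (resp.\ not strongly thin), then $X$ has HP (resp.\ WHP). This is \cite[Thm.~1.1]{BFP14} for HP. For WHP it is the mixed fibration theorem of Luger \cite{Luger}, which extends \cite[Thm.~1.3]{Jav}.
\item For a smooth variety over an algebraically closed field, the \'etale fundamental group is finitely generated and does not change under algebraically closed extension of the ground field \cite[XII.5.2, XIII.4.6]{SGA1}.
\end{enumerate}
\end{fact}

By (c), every subset of $\Pp^m(K)$ is hereditarily strongly thin if $K$ is not Hilbertian. Condition (S2) is then automatic. The next lemma removes the quasi-finiteness from the definition of hereditary thinness and allows the ground field to grow.

\begin{lemma}\label{lem:her}
Let $A\subseteq\Pp^m(K)$ be hereditarily thin (resp.\ hereditarily strongly thin). Let $K'/K$ be regular, $X$ a normal $K'$-variety and $\phi\colon X\to\Pp^m_{K'}$ a nonconstant morphism. Then $\Sigma=\{x\in X(K'):\phi(x)\in A\}$ is thin (resp.\ strongly thin) in $X$.
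\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is dense. Let $W$ be the closure of $\phi(\Sigma)$ in $\Pp^m_K$. Then $W_{K'}$ is the closure of $\phi(X)$, so $W$ is a variety of positive dimension. Replace $W$ by its smooth locus. Let $d$ be the degree of the algebraic closure of $K'(W)$ in $K'(X)$. After shrinking $X$, the morphism $\phi$ factors as
$$
 X\stackrel{g}{\longrightarrow}W'\stackrel{h}{\longrightarrow}W''\subseteq W_{K'},
$$
where $W''$ is open, $h$ is an \'etale cover of degree $d$, and $g$ is smooth and surjective with geometrically irreducible generic fiber.

Suppose that $A$ is hereditarily thin. Apply the definition to $W$, then to the covers of $W$ that it produces, and so on. After $d$ steps we find finitely many covers $Z_j\to W$ of degree $>d$ whose $K$-points account for $A\cap W(K)$ outside a proper closed subset. Each $Z_{j,K'}$ is integral since $K'/K$ is regular, and for reasons of degree its function field has no $K'(W)$-embedding into $K'(X)$. So the pullback of $Z_j$ to $X$ has no rational section, and $\Sigma$ is thin.

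Suppose that $A$ is hereditarily strongly thin. Only finitely many prime divisors $D$ of $W$ satisfy $D_{K'}\cap W''=\emptyset$; let $W^\circ$ be the complement of their union. The set $A\cap W^\circ(K)$ is strongly thin in $W^\circ$. By purity of the branch locus, a ramified cover of $W^\circ$ is branched along a prime divisor, so its base change to $K'$ is still ramified over $W''\cap W^\circ_{K'}$. Hence $A\cap W''(K')$ is strongly thin in $W''$. Now apply Fact \ref{fact}(b) to $h$ and then to $g$.
\end{proof}

\section{Slender extensions}

\noindent
In this section we prove that slenderness is sufficient. We start with a finiteness statement of Hermite type.

\begin{lemma}\label{lem:hermite}
Assume that $L/K$ satisfies {\rm(S1)}. Fix a finite algebraically independent tuple $\bt$ in $L$, a polynomial $\delta\in K[\bt]$ and an integer $n$. Then the fields $K(\bt)\subseteq E\subseteq L$ with $[E:K(\bt)]\le n$ and $\delta(E)=\delta$ generate a finite extension of $K(\bt)$.
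\end{lemma}

\begin{proof}
By purity, each $E\oK\subseteq\overline L$ is the function field of an \'etale cover of $\Aa^r_{\oK}\setminus\{\delta=0\}$ of degree at most $n$. By Fact \ref{fact}(e) there are finitely many such fields. So there is a compositum $E_*$ of finitely many of the $E$ such that $E_*\oK$ contains all of them. Galois theory gives $EE_*=K_EE_*$ with $K_E=EE_*\cap\oK\subseteq L$, and $[K_E:K]\le n[E_*:K(\bt)]$. By (S1), only finitely many fields $K_E$ occur.
\end{proof}

\begin{proposition}\label{prop:suff}
If $L/K$ is slender (resp.\ strongly slender), then thin (resp.\ strongly thin) sets descend along $L/K$.
\end{proposition}

\begin{proof}
Let $X$ be a normal geometrically integral $K$-variety. The points of $X(K)$ lying in a proper closed subset of $X_L$ are not dense in $X$. So let $f\colon Z\to X_L$ be a cover of degree $>1$ (resp.\ a ramified cover), and put $\Sigma=f(Z(L))\cap X(K)$. We have to show that $\Sigma$ is (strongly) thin.

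The cover $f$ is the base change of a cover $f_0\colon Z_0\to X_{L_0}$, where $L_0\subseteq L$ is finite over $K(\bt)$ for a finite part $\bt=(t_1,\dots,t_r)$ of the basis in (S2). For $x\in\Sigma$ choose a point of $Z_0(L)$ above $x$, and let $E_x\subseteq L$ be its field of definition over $L_0$.

Let $U\subseteq X$ be a dense affine open subset and $\mathcal Z$ the normalization of $U\times\Aa^r$ in the function field of $Z_0$. Over $U_{K(\bt)}$ it agrees with $Z_0$. Choose $0\ne\Delta\in K[U][\bt]$ such that $\mathcal Z$ is \'etale over $\{\Delta\neq0\}$, and shrink $U$ so that $\Delta(x,\bt)$ is a nonzero polynomial for every point $x$ of $U$. Let $n$ bound both $\deg_\bt\Delta$ and the degree of $\mathcal Z\to U\times\Aa^r$. We may discard the points of $\Sigma$ outside $U$. Then $E_x$ is the function field of a component of the restriction of $\mathcal Z$ to $\{x\}\times\{\Delta(x,\bt)\ne0\}$, and this restriction is \'etale. Therefore
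$$
 [E_x:K(\bt)]\le n,\qquad \delta(E_x)\mid\Delta(x,\bt),\qquad \delta(E_x)\in B_n(\bt).
$$

The set of $(x,\delta)\in U\times\Pp_n$ with $\delta\mid\Delta(x,\bt)$ is closed: it is the projection of the closed subset of $U\times\Pp_n\times\Pp_n$ given by the equation $\delta\epsilon=\Delta(x,\bt)$ in $\Pp_{2n}$. Its fibers over $U$ are finite, so it is finite over $U$. It suffices to show, for each of its irreducible components $W$, that
$$
 \Sigma_W=\{x\in\Sigma:(x,\delta(E_x))\in W\}
$$
is (strongly) thin. We may assume that $W$ dominates $U$.

If $W\to\Pp_n$ is nonconstant, then by (S2) and Lemma \ref{lem:her} the points $(x,\delta(E_x))$ in the normal locus of $W$ form a (strongly) thin set there. This locus is a dense open subset of a cover of $X$, so $\Sigma_W$ is (strongly) thin in $X$.

If $W\to\Pp_n$ is constant, Lemma \ref{lem:hermite} gives a finite extension $L_1$ of $L_0$ in $L$ that contains $E_x$ for all $x\in\Sigma_W$. Thus $\Sigma_W\subseteq f_0(Z_0(L_1))$. The latter set is (strongly) thin in $X_{L_1}$, since $(f_0)_{L_1}$ becomes $f$ over $L$. As $L_1/K$ is finitely generated, Fact \ref{fact}(a) finishes the proof.
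\end{proof}

\begin{lemma}\label{lem:bc}
Let $L/K$ be any extension, $K'/K$ regular, and $\bt$ a finite algebraically independent tuple in $L$. Then $E\mapsto EK'$ is a bijection from the finite extensions of $K(\bt)$ in $L$ to the finite extensions of $K'(\bt)$ in $LK'$. It preserves degrees and branch polynomials.
\end{lemma}

\begin{proof}
Let $L_0$ be the algebraic closure of $K(\bt)$ in $L$. Since $L/L_0$ is regular, so is $LK'/L_0K'$. Hence $L_0K'$ is the algebraic closure of $K'(\bt)$ in $LK'$. Since $K'(\bt)/K(\bt)$ is regular, the Galois group of $\overline{K(\bt)}K'/K'(\bt)$ is the absolute Galois group of $K(\bt)$. This gives the bijection and the equality of degrees. Finally, normalization and the branch locus commute with extension of the ground field in characteristic zero.
\end{proof}

\begin{corollary}\label{cor:suff}
Let $L/K$ be slender (resp.\ strongly slender) and $K'/K$ regular. Then thin (resp.\ strongly thin) sets descend along $LK'/K'$. In particular, $LK'/K'$ preserves HP (resp.\ WHP).
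\end{corollary}

\begin{proof}
By Lemma \ref{lem:bc}, the extension $LK'/K'$ satisfies (S1) and has the same sets $B_n(\bt)$ as $L/K$. By Lemma \ref{lem:her} these remain hereditarily (strongly) thin over $K'$. So Proposition \ref{prop:suff} applies to $LK'/K'$.
\end{proof}

Enlarging $\bt$ only enlarges $B_n(\bt)$. If the transcendence degree is finite, it is therefore enough to check (S2) for the whole basis.

\begin{example}\label{ex:height}
Let $L$ be algebraic over $K(t_1,\dots,t_r)$ and satisfy (S1). If only finitely many primes of $K[t_1,\dots,t_r]$ of each degree ramify in $L$, then the sets $B_n(\bt)$ are finite, so $L/K$ preserves HP and WHP.

For a concrete case fix $h\ge0$. Let $L$ be the compositum of all finite extensions of $\Qq(t)$ in $\Qq((t))$ whose branch points have absolute logarithmic height at most $h$. By Northcott's theorem, $L/\Qq$ is of the above kind. Since $L$ contains $\sqrt{1-t^j}$ for every $j$, it is not small over any finitely generated subfield.
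\end{example}

\begin{example}\label{ex:const}
Let $k$ be a field that is not Hilbertian and $\ell/k$ any extension with $\ell\cap\overline k$ small over $k$. By Fact \ref{fact}(c), $\ell/k$ is strongly slender. Hence $\ell K/K$ preserves HP and WHP for every regular extension $K/k$. This covers $\mathbb C(t)/\overline\Qq(t)$, and $\ell(t)/\mathbb R(t)$ and $\ell(t)/\Qq_p(t)$ for arbitrary extensions $\ell$ of $\mathbb R$ and $\Qq_p$, respectively.
\end{example}

\section{Extensions that are not slender}

\noindent
In this section we prove the remaining implications of Theorem \ref{thm:main}. We first find a set of rational points that becomes thin over $L$ without being thin over $K$. We then build a variety all of whose rational points lie above this set.

The first lemma provides generators of bounded degree. Fix $n$, a field $k$, and a finite extension $E/k(\bt)$. Let $\pi\colon S\to\Pp^r_k$ be the normalization in $E$, and put
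$$
 H(E)=H^0(S,\pi^*\OO(n+1)).
$$
We view $H(E)$ as a finite-dimensional $k$-subspace of $E$, using the standard trivialization over $\Aa^r$. The characteristic polynomial of an element of $H(E)$ has the form $\tau^d+\sum_ic_i\tau^{d-i}$ with $c_i\in k[\bt]$ and $\deg c_i\le i(n+1)$.

\begin{lemma}\label{lem:bound}
If $\deg\delta(E)\le n$, then $H(E)$ spans $E$ over $k(\bt)$. In particular, it contains a primitive element of $E/k(\bt)$.
\end{lemma}

\begin{proof}
This is clear for $r=0$. For $r>0$ let $g\colon\tilde S\to\Pp^r_k$ be the composition of $\pi$ with a projective resolution of $S$. Koll\'ar's vanishing theorem \cite[Thm.~2.1]{Kollar} gives $H^i(\Pp^r,g_*\omega_{\tilde S}\otimes\OO(j))=0$ for $i,j>0$. So $g_*\omega_{\tilde S}\otimes\OO(r+1)$ is $0$-regular in the sense of Castelnuovo--Mumford, hence globally generated. This sheaf is $g_*\OO(R)$, where $R$ is the ramification divisor of $g$. Thus $H^0(\tilde S,\OO(R))$ spans $E$ over $k(\bt)$.

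A function $h$ in this space has a pole of order at most $e-1$ along a prime divisor of $S$ with ramification index $e$. Hence $\delta(E)h$ has no poles above $\Aa^r$, and poles of order at most $en+e-1$ above the hyperplane at infinity. So $\delta(E)h\in H(E)$, which proves the first claim. The second follows because the finitely many proper intermediate fields meet $H(E)$ in proper $k$-subspaces.
\end{proof}

We use the nonstandard approach to Hilbert's theorem of Gilmore and Robinson \cite{GR}; see also \cite[Chapter 15]{FJ}. Equip $L$ with a predicate for every subset of every $L^j$, and let ${}^*L$ be an $|L|^+$-saturated elementary extension. Put $\Omega={}^*K$. By transfer, $\Omega/K$ and ${}^*L/L$ are regular, and $L$ and $\Omega$ are linearly disjoint over $K$. For a $K$-variety $Y$, a set $\Sigma\subseteq Y(K)$ has an extension ${}^*\Sigma\subseteq Y(\Omega)$. For a tuple or point $y$ over $\Omega$, let $\cl(y)$ be the algebraic closure of $K(y)$ in $\Omega$.

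Let $Y$ be normal and let $y\in Y(\Omega)$ be generic over $K$, so that $K(y)=K(Y)$. Call $y$ {\em good} if $\cl(y)=K(y)$. Call $y$ {\em weakly good} if the normalization of $Y$ in every finite subextension of $\cl(y)/K(y)$ is \'etale over $Y$.

\begin{lemma}\label{lem:GR}
\begin{enumerate}[(a)]
\item A set $\Sigma\subseteq Y(K)$ is not thin (resp.\ not strongly thin) if and only if ${}^*\Sigma$ contains a good (resp.\ weakly good) point.
\item Let $K$ be Hilbertian and $M=\cl(a)$ for a finite tuple $a$ in $\Omega$. For every $m$ there are $u_1,\dots,u_m\in\Omega$, algebraically independent over $M$, such that $M(u_1,\dots,u_m)$ is algebraically closed in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point of $Y(\Omega)$ is good (resp.\ weakly good) exactly if it lies in no proper closed subset of $Y$ and in no set $f(Z(\Omega))$, where $f\colon Z\to Y$ is a cover over $K$ of degree $>1$ (resp.\ a ramified cover). By saturation and transfer, ${}^*\Sigma$ contains such a point if and only if any finitely many of these conditions can be met in $\Sigma$.

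(b) The field $\Omega$ is Hilbertian, being an elementary extension of $K$. Since $\Omega/M$ is regular, irreducible polynomials over $M$ remain irreducible over $\Omega$. Consider the conditions $q(u)\ne0$, for $0\neq q\in M[U_1,\dots,U_m]$, and ``$g(u,\tau)$ has no root in $\Omega$'', for irreducible $g\in M[U_1,\dots,U_m,\tau]$ with $\deg_\tau g\ge2$. Any finitely many of them can be satisfied in $\Omega^m$, hence all of them by saturation.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $K$ be Hilbertian. Assume that {\rm(S1)} fails, or that $B_n(\bt)$ is not hereditarily thin (resp.\ not hereditarily strongly thin) for some $n$ and some finite algebraically independent tuple $\bt$ in $L$. Then there are a smooth quasi-projective geometrically integral $K$-variety $Y$ and a ramified cover $f\colon Z\to Y_L$ such that $f(Z(L))\cap Y(K)$ is not thin (resp.\ not strongly thin) in $Y$.
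\end{proposition}

\begin{proof}
We refer to the two alternatives in the hypothesis as Case 1 and Case 2.

\smallskip
{\em Step 1: a finite extension $E$ of $\Omega(\bt)$ in ${}^*L$.}
In Case 1 let $\bt$ be empty and $n=1$. For some $d$, the field $L$ contains infinitely many extensions of $K$ of degree $d$. By saturation there is $\theta_0\in{}^*L$ of degree $d$ over $\Omega$ that lies in ${}^*K_1=K_1\Omega$ for no finite subextension $K_1$ of $L/K$. By Lemma \ref{lem:bc}, the field $E=\Omega(\theta_0)$ is not contained in $L\Omega$. Let $Q$ be the minimal polynomial of $\theta_0$ over $\Omega$. Let $X=\Spec(K)$, let $x$ be its point, and let $\delta=1$.

In Case 2 choose a quasi-finite $\phi\colon X\to\Pp_n$, with $X$ normal of positive dimension, such that $\Sigma_0=X(K)\cap\phi^{-1}(B_n(\bt))$ is not (strongly) thin. Let $x\in{}^*\Sigma_0$ be good (resp.\ weakly good). Let $\mathcal Q$ be the set of pairs $(x',Q')$ such that $x'\in\Sigma_0$, the polynomial $Q'\in K[\bt,\tau]$ is irreducible, monic in $\tau$ and of total degree at most $n(n+1)$, and $Q'$ has a root in $L$ which generates an extension of $K(\bt)$ with branch polynomial $\phi(x')$. By Lemma \ref{lem:bound}, $\mathcal Q$ projects onto $\Sigma_0$, so there is a pair $(x,Q)\in{}^*\mathcal Q$. Then $Q\in\Omega[\bt,\tau]$ is irreducible and has a root $\theta_0\in{}^*L$. Put $E=\Omega(\bt,\theta_0)$ and $\delta=\delta(E)$.

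We claim that $\delta=\phi(x)$. Let $W$ be the $K$-variety with generic point $(x,Q)$. By transfer, $\mathcal Q\cap W(K)$ is dense in $W$. The normalization of $\{Q=0\}$ over $K(W)$ is geometrically normal. So this normalization and its branch locus in $\Aa^r$ spread out over a dense open subset of $W$, compatibly with passage to fibers \cite[\S\S8--9]{EGA}. On that open set $\delta$ specializes to the branch polynomial defined by the specialization of $Q$. The rational maps on $W$ given by $\delta$ and $\phi$ therefore agree on a dense set, which proves the claim. As $\phi$ is nonconstant and $x$ is generic, $\delta$ is not proportional to a polynomial over $K$.

In both cases put $M_0=\cl(x)$ and $M=\cl(x,Q)$, where a polynomial stands for the tuple of its coefficients. We may scale $\delta$ so that $\delta\in K(x)[\bt]$.

\smallskip
{\em Step 2: a better generator of $E$.}
We find a primitive element $\theta$ of $E/\Omega(\bt)$, with minimal polynomial $P\in\Omega[\bt,\tau]$, such that $N=\cl(x,P)$ is finitely generated over $M_0$.

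Let $E_M=M(\bt,\theta_0)$, let $h_1,\dots,h_m$ be an $M$-basis of $H(E_M)$, and choose $u=(u_1,\dots,u_m)$ as in Lemma \ref{lem:GR}(b). Put
$$
 \theta=u_1h_1+\dots+u_mh_m\in E.
$$
By Lemma \ref{lem:bound}, two distinct $\Omega(\bt)$-embeddings of $E$ into an algebraic closure differ on some $h_j$. The conjugates of the $h_j$ are algebraic over $M(\bt)$, and $u$ is algebraically independent over $M(\bt)$, so the two embeddings differ on $\theta$. Thus $\theta$ is primitive. Its minimal polynomial $P$ is its characteristic polynomial and lies in $M[u][\bt,\tau]$.

The morphism that sends $v\in\Aa^m_M$ to the characteristic polynomial of $\sum v_jh_j$ has finite fibers. Indeed, the $h_j$ are linearly independent over $\overline M$ in $E_M\otimes_M\overline M$, and a monic polynomial has finitely many roots in this finite product of fields. Hence
\begin{equation}\label{eq:lower}
 [M(u):M(P)]<\infty,\qquad \trdeg(M(P)/M)=m.
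\end{equation}

Next let $k=\overline{M_0}\subseteq\overline\Omega$, and let $S$ be the normalization of $\Pp^r_M$ in $E_M$. The normal scheme $S_{\overline\Omega}$ is \'etale over $\Aa^r\setminus\{\delta=0\}$, and this open set is defined over $k$. By Fact \ref{fact}(e) there is a finite normal $\Pp^r_k$-scheme $S'$ with $S_{\overline\Omega}\cong S'_{\overline\Omega}$ over $\Pp^r_{\overline\Omega}$. So $H(E_M)\otimes_M\overline\Omega$ has a basis $h_1',\dots,h_m'$ of sections defined on $S'$. Write $\theta=\sum v_jh'_j$ with $v_j\in\overline\Omega$. Computing the characteristic polynomial on $S'$, we see that $P$ has coefficients in $k(v_1,\dots,v_m)$. Hence
\begin{equation}\label{eq:upper}
 \trdeg(N/M_0)=\trdeg(M_0(P)/M_0)\le m.
\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, the fields $N$ and $M$ are algebraically independent over $M_0$. As $M/M_0$ is regular, they are linearly disjoint over $M_0$ \cite[Lemma 2.6.7]{FJ}. Moreover $N\subseteq M(u)$, because $M(u)$ is algebraically closed in $\Omega$. Therefore
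$$
 [N:M_0(P)]=[NM:M(P)]\le[M(u):M(P)]<\infty.
$$

\smallskip
{\em Step 3: the cover.}
By Step 2 we have $N=M_0F$ for a finitely generated extension $F$ of $K$ that contains $K(x,P)$. Choose a smooth quasi-projective model $Y$ of $F/K$ such that $K(x)\subseteq F$ induces a morphism $Y\to X$. In Case 1, where $F=N$, choose $Y$ projective. The variety $Y$ is geometrically integral since $\Omega/K$ is regular.

Let $y\in Y(\Omega)$ be the generic point given by $F\subseteq\Omega$. Then $\cl(y)=N=M_0K(y)$. If $x$ is good, so is $y$. If $x$ is weakly good, so is $y$, because \'etale covers of $X$ pull back to \'etale covers of $Y$.

Let $f\colon Z\to Y_L$ be the normalization in $L(y,\theta)\subseteq{}^*L$, and put $\Sigma=f(Z(L))\cap Y(K)$. The point $y$ lifts to $Z({}^*L)$, so $y\in{}^*\Sigma$. By Lemma \ref{lem:GR}(a), $\Sigma$ is not (strongly) thin.

\smallskip
{\em Step 4: $f$ is ramified.}
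In Case 1 we have $\theta\notin L\Omega$, so $\deg(f)>1$. Also $Z$ is geometrically integral, since ${}^*L/L$ is regular. The function field $NM$ of $Y_M$ lies in $M(u)$. So the smooth projective variety $Y$ is geometrically unirational, hence geometrically simply connected \cite{Serre59}. Thus $f$ is ramified.

In Case 2 the extension $K(y,\bt,\theta)/K(y)(\bt)$ becomes $E$ over $\Omega$, so its branch polynomial is $\delta$. Some prime factor $q\in K(y)[\bt]$ of $\delta$ is not proportional to a polynomial over $K$. Irreducible polynomials over $K$ stay irreducible over $K(y)$, so $q$ divides no nonzero element of $K[\bt]$. The $q$-adic valuation of $K(y,\bt)$ is thus trivial both on $K(y)$ and on $K(\bt)$, and hence has a center on $Y_{K(\bt)}$. It ramifies in $K(y,\bt,\theta)$, so the normalization $Z_0$ of $Y_{K(\bt)}$ in this field is a ramified cover. Now $Z$ is a connected component of $Z_0\times_{K(\bt)}L$, and every such component surjects onto $Z_0$. The non-\'etale locus commutes with extension of the ground field, so $f$ is ramified.
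\end{proof}

Together with Proposition \ref{prop:suff} and Fact \ref{fact}(c), this shows that in a (strongly) slender extension (S2) holds for every transcendence basis.

To pass from a set of points to a variety, we use the familiar device of adjoining generic points. The main task is to show that no other points appear.

\begin{lemma}\label{lem:generic}
Let $Y$ be a smooth quasi-projective geometrically integral $K$-variety and $\Sigma\subseteq Y(K)$. There are a regular extension $K'/K$ and a smooth morphism of $K'$-varieties $\pi\colon X\to Y_{K'}$, with geometrically irreducible generic fiber and with image $Y'$, such that:
\begin{enumerate}[(a)]
\item thin and strongly thin sets descend along $K'/K$;
\item the fiber of $\pi$ over each point of $\Sigma$ is a variety with HP;
\item $Y(L)\subseteq Y'(LK')$ and $\pi(X(LK'))\subseteq\Sigma$ for every field extension $L/K$.
\end{enumerate}
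\end{lemma}

\begin{proof}
Put $c=\dim(Y)+1$ and $m=c+3$. Let $C$ be a smooth projective geometrically integral $K$-curve of genus $2$. Embed $Y\times C^m$ into a projective space, and let $V$ be the space of forms of degree $m$ on that projective space. Any $m+1$ distinct points impose independent conditions on $V$. Let $s=(s_1,\dots,s_c)$ be the generic point of $V^c$, and let $X_0\subseteq(Y\times C^m)_{K(s)}$ be the zero scheme of $s$.

Let $k/K$ be an extension, with $s$ generic over $k$, and let $y\in Y(k)$. By Bertini's theorem, the fiber of $X_0$ over $y$ is a smooth geometrically connected complete intersection of dimension $3$ in $C^m_{k(s)}$, and $X_0\to Y_{K(s)}$ is smooth along it. This includes the generic fiber, for $k=K(Y)$.

Let $I=\Sigma\times\mathbb N$. For $i\in I$ let $y_i\in\Sigma$ be its first entry and $W_i\subseteq C^m_{K(s)}$ the fiber over $y_i$. For finite $J\subseteq I$ let $W_J$ be the product over $K(s)$ of the $W_i$ with $i\in J$, and let $K_J$ be its function field. Put $K'=\bigcup_JK_J$. This field is regular over $K$ and over each $K_J$. Let $w_i\in W_i(K')$ be the tautological point. Let $X$ be the base change to $K'$ of the locus where $X_0\to Y_{K(s)}$ is smooth, and let $\pi$ be the projection. By the previous paragraph, $\pi$ has geometrically irreducible generic fiber, so $X$ is a variety, and the first assertion of (c) holds.

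(a) Finitely many covers and closed subsets of the base change to $K'$ of a $K$-variety are defined over some $K_J$. A $K'$-point of such a cover above a $K$-point is algebraic over $K_J$, hence is a $K_J$-point. So the claim follows from Fact \ref{fact}(a) for $K_J/K$.

(b) Let $y\in\Sigma$. Finitely many covers of degree $>1$ and a proper closed subset of the fiber over $y$ are defined over some $K_J$. Choose $i\notin J$ with $y_i=y$. Then $w_i$ is a generic point of this fiber over $K_J$, and $K_J(w_i)$ is algebraically closed in $K'$. So $w_i$ avoids the closed subset and lifts to a $K'$-point of none of the covers.

(c) We may assume that $L$ is algebraically closed. We first show, by an argument in the style of Castelnuovo--de Franchis, that
\begin{equation}\label{eq:C}
 C(LK')=C(L)\cup\bigcup_{i\in I}C(L(w_i)).
\end{equation}
A point of $C(LK')$ is a rational map, and hence a morphism, $g\colon W_J\to C$ over $L(s)$ for some $J$. If $g$ is constant, the point lies in $C(L(s))=C(L)$. Let $g$ be nonconstant, and work over $\overline{L(s)}$. Denote by $q_\nu\colon W_J\to C$ the $m|J|$ coordinate projections. By the Lefschetz hyperplane theorem and the K\"unneth formula, restriction from $C^{m|J|}$ to $W_J$ is bijective on regular $1$-forms and on regular $2$-forms. For a basis $\omega,\omega'$ of $H^0(C,\Omega^1)$ we can thus write $g^*\omega=\sum q_\nu^*\alpha_\nu$ and $g^*\omega'=\sum q_\nu^*\beta_\nu$, and the equation $g^*\omega\wedge g^*\omega'=0$ gives
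$$
 \alpha_\nu\otimes\beta_\mu=\beta_\nu\otimes\alpha_\mu\qquad(\mu\ne\nu).
$$
Fix $\nu$ with $\alpha_\nu\ne0$. If some other $\alpha_\mu$ were nonzero, we would get $\beta_\nu=\lambda\alpha_\nu$ for a scalar $\lambda$, and then $\beta_\mu=\lambda\alpha_\mu$ for all $\mu$. This contradicts the linear independence of $g^*\omega$ and $g^*\omega'$. Hence $\alpha_\mu=0$, and then also $\beta_\mu=0$, for all $\mu\ne\nu$. So the nonconstant function $g^*(\omega/\omega')$ is a pullback under $q_\nu$.

By Bertini's theorem the fibers of $q_\nu$ over the infinitely many points of $C(L)$ are connected. Thus $q_\nu$ identifies the function field of $C$ with a relatively algebraically closed subfield of that of $W_J$. It follows that $g=\sigma\circ q_\nu$ for a nonconstant $\sigma\colon C\to C$. Since $C$ has genus $2$, the map $\sigma$ is an automorphism and is defined over $L$. This proves \eqref{eq:C}.

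Now let $(y,p)\in X(LK')$, with $p\in C^m(LK')$. By \eqref{eq:C}, $p$ is rational over $k=L(w_i:i\in J)$ for some $J$ with $|J|\le m$. We have $\trdeg(k/L)\le m|J|$ and $\trdeg(k(s)/L)=c\dim V+3|J|$, so
$$
 \trdeg(k(s)/k)\ge c(\dim V-|J|).
$$
The points $(y_i,w_i)$, $i\in J$, are distinct. So the forms vanishing at all of them make up a subspace $V'\subseteq V_k$ of dimension $\dim V-|J|$ that has no further base points. As $s$ is a point of $(V')^c$, the inequality shows that it is the generic point over $k$. Let $Y^\circ$ be the complement of the points $(y_i,w_i)$, $i\in J$, in $Y_k\times\{p\}$. The incidence scheme $\{(z,s')\in Y^\circ\times(V')^c:s'(z)=0\}$ has dimension at most
$$
 \dim(Y)+c(\dim V'-1)<c\dim V',
$$
so it does not dominate $(V')^c$. Hence $s$ has no zero on $Y^\circ$ over any field. Therefore $(y,p)=(y_i,w_i)$ for some $i\in J$, and $y\in\Sigma$.
\end{proof}

\begin{corollary}\label{cor:nec}
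If $L/K$ is not slender (resp.\ not strongly slender), there are a regular extension $K'/K$ and a smooth $K'$-variety $X$ with HP (resp.\ WHP) such that $X_{LK'}$ does not have WHP.
\end{corollary}

\begin{proof}
If $K$ is not Hilbertian, it is (S1) that fails. It then also fails for $L(z)/K(z)$, where $z$ is a variable, and $K(z)$ is Hilbertian. So we may assume that $K$ is Hilbertian. Take $Y$ and $f\colon Z\to Y_L$ from Proposition \ref{prop:nec}, and apply Lemma \ref{lem:generic} to $\Sigma=f(Z(L))\cap Y(K)$.

By part (a) of that lemma, $\Sigma$ is not (strongly) thin in $Y_{K'}$, hence not in the open subset $Y'$. By part (b) and Fact \ref{fact}(d), $X$ has HP (resp.\ WHP).

The cover $f$ is branched at some point of $Y(\overline L)$, and by part (c) for $\overline L$ this point lies in $Y'$. So $f_{LK'}$ restricts to a ramified cover of $Y'_{LK'}$, and $\Sigma$ is strongly thin in $Y'_{LK'}$. Since $\pi(X(LK'))\subseteq\Sigma$, Fact \ref{fact}(b) shows that $X(LK')$ is strongly thin.
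\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:suff} gives (a)$\Rightarrow$(c), and (c) clearly implies (b) and (d). Corollary \ref{cor:nec} gives (b)$\Rightarrow$(a). For Hilbertian $K$, Proposition \ref{prop:nec} gives (d)$\Rightarrow$(a).
\end{proof}

\section{Extensions of number fields}

\noindent
In this section we prove Theorem \ref{thm:nf}. Preservation of HP concerns only the sets $X(K)$, and over number fields there are countably many of these. We combine this with the theorem of \cite{BFP} on small extensions.

A {\em datum} $D$ consists of a number field $K$, a normal $K$-variety $X$, finitely many covers $f_i\colon Z_i\to X$ with $Z_i$ geometrically integral, and a dense open $U\subseteq X$ over which the $f_i$ are \'etale. We require that $X$ has HP and all $f_i$ have degree $>1$, or that $X$ has WHP and all $f_i$ are ramified. Up to isomorphism there are countably many data. Put $|D|=\sum_i\deg(f_i)$. A finite set $R$ of prime numbers is a {\em witness} for $D$ if there is $x\in U(K)$ such that the residue field of every point of every $f_i^{-1}(x)$ is ramified over $\Qq$ at some prime in $R$.

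\begin{lemma}\label{lem:witness}
Let $S$ be a finite set of primes. Every datum $D$ has a witness that is disjoint from $S$ and has at most $|D|$ elements.
\end{lemma}

\begin{proof}
Enlarge $S$ so that $K$ lies in the maximal extension $\Qq_S$ of $\Qq$ unramified at all prime numbers outside $S$. By Hermite's theorem, $\Qq_S/K$ is small. By Fact \ref{fact}(a), some $x\in U(K)$ lies in none of the sets $f_i(Z_i(\Qq_S))$. There are at most $|D|$ points above $x$, and the residue field of each is ramified at a prime outside $S$. Choose one such prime for each point.
\end{proof}

Call a set $\mathcal P$ of primes {\em sufficient} if $\mathcal P\setminus S$ contains a witness for $D$, for every datum $D$ and every finite set $S$.

\begin{proposition}\label{prop:nf}
\begin{enumerate}[(a)]
\item Let $\mathcal P$ be sufficient, $K$ a number field and $L/K$ algebraic. If only finitely many $p\in\mathcal P$ ramify in $L$, then $L/K$ preserves HP and WHP.
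\item For every unbounded nondecreasing $\eta\colon\mathbb N\to\mathbb N$ there is a sufficient set $\mathcal P$ with $\#\{p\in\mathcal P:p\le b\}\le\eta(b)$ for all $b$.
\item If each prime is put into $\mathcal P$ independently with a fixed probability $\rho>0$, then $\mathcal P$ is almost surely sufficient.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $X$ has HP (resp.\ WHP) but $X_L$ does not. The closed subset and the geometrically integral covers that account for $X(L)$ are defined over a finite extension $K_1$ of $K$ in $L$. By Fact \ref{fact}(a) they yield a datum over $K_1$ with $U(K_1)\subseteq\bigcup_if_i(Z_i(L))$. This datum has a witness that consists of primes unramified in $L$. The corresponding $x\in U(K_1)$ lifts to no $Z_i(L)$, a contradiction.

(b) List the data as $D_1,D_2,\dots$ so that each occurs infinitely often. Inductively choose $b_j$, larger than $b_{j-1}$ and than all primes chosen so far, with $\eta(b_j)\ge|D_1|+\dots+|D_j|$. Then choose a witness $R_j$ for $D_j$ that consists of at most $|D_j|$ primes, all larger than $b_j$. The set $\mathcal P=\bigcup_jR_j$ is as required.

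(c) By Lemma \ref{lem:witness}, a datum $D$ has an infinite sequence of pairwise disjoint witnesses $R_j$ with at most $|D|$ elements. The events $R_j\subseteq\mathcal P$ are independent and have probability at least $\rho^{|D|}$, so almost surely infinitely many of them occur. As there are countably many data, the claim follows.
\end{proof}

\begin{example}
If $\mathcal P$ is as in Theorem \ref{thm:nf}, then $\Qq(\sqrt p:p\notin\mathcal P)/\Qq$ preserves HP and WHP. It is not small, so by Theorem \ref{thm:main} thin sets do not descend along it. No finite set can serve as $\mathcal P$, since for finite $\mathcal P$ the field of totally $\mathcal P$-adic numbers is not Hilbertian \cite{BF}.
\end{example}

\section{A counterexample}

\noindent
Every strongly slender extension is slender. We close by showing that the converse fails over every number field $K$ that carries an elliptic curve of positive rank, for example over $\Qq$. No auxiliary extension $K'$ is needed to see the difference.

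\begin{proposition}\label{prop:counter}
Let $G$ be an elliptic curve of positive rank over a number field $K$, let $\xi\colon G\setminus\{0\}\to\Aa^1$ be the first coordinate of a Weierstrass model, and put $A=\xi(G(K)\setminus\{0\})$. Let
$$
 L=K(t_1,t_2)\big(\sqrt{a^2+at_1+t_2}:a\in A\big).
$$
Then $L/K$ is slender, and so preserves HP. However, $G$ has WHP and $G_L$ does not.
\end{proposition}

\begin{proof}
The linear polynomials $\ell_a=a^2+at_1+t_2$ are pairwise non-proportional, so $L/K$ is regular and (S1) holds. Every element of $B_n(t_1,t_2)$ is a product of $j\le n$ of them. It is thus the image of a $K$-point under the quasi-finite morphism
$$
 (G\setminus\{0\})^j\to\Pp_n,\qquad(g_1,\dots,g_j)\mapsto\ell_{\xi(g_1)}\cdots\ell_{\xi(g_j)}.
$$
Let $X\to\Pp_n$ be quasi-finite, with $X$ normal of positive dimension. For (S2) it suffices to show that $X'(K)$ is thin in $X'$, where $X'$ is the normal locus of a reduced irreducible component of $X\times_{\Pp_n}(G\setminus\{0\})^j$ that dominates $X$. Such an $X'$ is quasi-finite over $G^j$, so it has a nonconstant morphism $\gamma$ to $G$. The group $G(K(X'))$ is finitely generated, and $\gamma$ has infinite order modulo $G(K)$. So for some $d$ the class of $\gamma$ modulo $G(K)$ is not divisible by $d$. The pullbacks along $\gamma$ of the covers $g\mapsto dg+g_0$, with $g_0$ running through representatives of the finite group $G(K)/dG(K)$, then have no rational section. Every point of $X'(K)$ lifts to one of them. Hence $X'(K)$ is thin, and $L/K$ is slender.

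Next we show that $G(L)=G(K)$. Let $a_1,\dots,a_j\in A$ be distinct, with $j\ge3$. The field $K(t_1,t_2,\sqrt{\ell_{a_1}},\dots,\sqrt{\ell_{a_j}})$ is the function field of the surface in $\Pp^j$ obtained by imposing on $z_0^2,\dots,z_j^2$ the $j-2$ linear relations satisfied by $1,\ell_{a_1},\dots,\ell_{a_j}$. Any three of these polynomials are linearly independent, so this surface is a smooth complete intersection of quadrics. It has no nonzero regular $1$-forms, hence no nonconstant rational map to $G$. Thus $G(L)=G(K)$.

By Faltings's theorem a ramified cover of $G$ has finitely many $K$-points, so $G$ has WHP. On the other hand, $z^2=\xi^2+t_1\xi+t_2$ defines a ramified double cover of $G_L$, since the right-hand side has simple zeros. By the definition of $L$, every nonzero point of $G(L)=G(K)$ lifts to an $L$-point of this cover.
\end{proof}

For the maximal abelian extension $\Qq^{\rm ab}$, Theorem \ref{thm:main} shows that $\Qq^{\rm ab}K'/K'$ fails to preserve HP for some regular $K'/\Qq$. Our methods do not decide what happens for $K'=\Qq$.

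\begin{question}\label{q}
Does $\Qq^{\rm ab}/\Qq$ preserve HP? Does it preserve WHP?
\end{question}

\begin{thebibliography}{CDJLZ}

\bibitem[BF]{BF}
L.~Bary-Soroker and A.~Fehm, On fields of totally $S$-adic numbers, in: {\em Valuation theory in interaction}, Eur. Math. Soc., 2014.

\bibitem[BFP1]{BFP14}
L.~Bary-Soroker, A.~Fehm and S.~Petersen, On varieties of Hilbert type, {\em Ann. Inst. Fourier} 64 (2014).

\bibitem[BFP2]{BFPtors}
L.~Bary-Soroker, A.~Fehm and S.~Petersen, Ramified covers of abelian varieties over torsion fields, {\em J. Reine Angew. Math.} 805 (2023).

\bibitem[BFP3]{BFP}
L.~Bary-Soroker, A.~Fehm and S.~Petersen, Hilbert properties under base change in small extensions, arXiv:2312.16219.

\bibitem[CTS]{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, Principal homogeneous spaces under flasque tori: applications, {\em J. Algebra} 106 (1987).

\bibitem[CDJLZ]{CDJLZ}
P.~Corvaja, J.~L.~Demeio, A.~Javanpeykar, D.~Lombardo and U.~Zannier, On the distribution of rational points on ramified covers of abelian varieties, {\em Compos. Math.} 158 (2022).

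\bibitem[CZ]{CZ}
P.~Corvaja and U.~Zannier, On the Hilbert property and the fundamental group of algebraic varieties, {\em Math. Z.} 286 (2017).

\bibitem[FeJa]{FeJa}
A.~Fehm and A.~Javanpeykar, Hilbert properties of varieties, arXiv:2511.18431.

\bibitem[FJ]{FJ}
M.~D.~Fried and M.~Jarden, {\em Field arithmetic}, third edition, Springer, 2008.

\bibitem[GR]{GR}
P.~C.~Gilmore and A.~Robinson, Metamathematical considerations on the relative irreducibility of polynomials, {\em Canad. J. Math.} 7 (1955).

\bibitem[EGA]{EGA}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, {\em Publ. Math. IH\'ES} 28 (1966).

\bibitem[SGA1]{SGA1}
A.~Grothendieck, {\em Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Jav]{Jav}
A.~Javanpeykar, Hilbert irreducibility for varieties with a nef tangent bundle, arXiv:2204.12828.

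\bibitem[Kol]{Kollar}
J.~Koll\'ar, Higher direct images of dualizing sheaves I, {\em Ann. of Math.} 123 (1986).

\bibitem[Lug]{Luger}
C.~Luger, A mixed fibration theorem for Hilbert irreducibility on non-proper varieties, 2024.

\bibitem[Ser1]{Serre59}
J.-P.~Serre, On the fundamental group of a unirational variety, {\em J. London Math. Soc.} 34 (1959).

\bibitem[Ser2]{Serre}
J.-P.~Serre, {\em Topics in Galois theory}, Jones and Bartlett, 1992.

\end{thebibliography}

\end{document}
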